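\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
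\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfN}{{\mathbf N}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\gtwo}{{\mathrm G_2}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}

\title{Adequate Groups of Degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adequacy is the hypothesis on residual images in Thorne's automorphy lifting theorems. Guralnick, Herzig and Tiep showed that an absolutely irreducible representation of degree $p$ of a finite group in characteristic $p$ is adequate, apart from two explicit kinds of exceptions. We give a short proof of their theorem. If the Sylow $p$-subgroups have order $p$, one trace identity replaces the classification and all of the case analysis. Otherwise the group is of Lie type in characteristic $p$, and the cohomology is handled by a direct computation with matrices over the dual numbers.
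\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a vector space of finite dimension over a field $k$ of characteristic $p>0$, and let $G<\GL(V)$ be a finite absolutely irreducible subgroup. Adequacy goes back to Thorne \cite{T}. In the later form \cite{T2}, which permits $p \mid \dim V$, the pair $(G,V)$ is {\it adequate} when
\begin{enumerate}
\item $H^1(G,k)=0$;
\item $H^1(G,\End(V)/k)=0$; and
\item the semisimple elements of $G$ span $\End(V)$.
\end{enumerate}
A pair satisfying the third condition is {\it weakly adequate}.

Adequacy always holds if $\dim V\leq (p-3)/2$, by \cite{GHTT}, and the range $\dim V<p$ was studied in \cite{GHT1}. The first case in which $p$ divides the dimension was settled by Guralnick, Herzig and Tiep \cite[Theorem 1.7]{GHT2}. Our purpose is to give a simpler proof of their result:

\begin{thm}\label{main}
Suppose that the finite group $G$ acts faithfully and absolutely irreducibly on a vector space $V$ of dimension $p$ over a field of characteristic $p$. Then exactly one of these statements is true:
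\begin{enumerate}[\rm(i)]
\item the pair $(G,V)$ is adequate;
\item some abelian normal subgroup of $G$ has index $p$;
\item $p=3$, and $G$ has image $\PSL_2(9)$ in $\PGL(V)$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is the original one. It rests on a list of the quasisimple linear groups of degree between $p$ and $2p$ \cite[Theorem 2.2]{GHT2}. Weak adequacy is then checked separately for monomial groups, for three families of Weil modules, for alternating and sporadic groups, and for $\SL_2(q)$; see \cite[\S\S6, 9]{GHT2} and \cite[\S3]{GHT1}. The cohomological conditions are obtained from known Schur multipliers, from the results on $\Ext^1$ in \cite{AJL} and \cite{Mc}, and from direct computations for several small groups.

We divide the problem according to the order of a Sylow $p$-subgroup $P$. If $|P|=p$, there is no need to know what $G$ is. A matrix orthogonal to all semisimple elements turns out to be an eigenvector for the sum of the $p$-elements of $G$, with an eigenvalue that cannot occur unless (ii) holds. This covers the monomial groups and all the cross characteristic examples at once. If $|P|>p$, crude degree bounds show that $G$ is of Lie type in characteristic $p$. We then prove that every projective deformation of $V$ preserves a highest weight line, and deduce from the Bruhat decomposition that the deformation is trivial. The exception (iii) is the reduction modulo $3$ of the Valentiner group.

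None of the tables, Schur multipliers or $\Ext^1$ computations just mentioned is used. The classification of finite simple groups is still needed, but only in Lemma \ref{cross}, which concerns the case $p\geq 5$, $|P|>p$.

Several ingredients are borrowed. The projectivity of $V$ when $|P|=p$, its cohomological consequence, and the appeal to theorems of Jantzen and Gabber follow \cite[\S6]{GHT2}; we include the arguments. The sum of the $p$-elements is a classical tool for blocks of defect zero \cite{Ts}. Tori with distinct weights were used to prove weak adequacy in \cite{Gapp}, and bounding $H^1$ by comparing weights with roots is the method of \cite{CPS}. The last step of Proposition \ref{h1} is a familiar argument from deformation theory, cf.\ \cite{Ca}.

\medskip
In \S\ref{sec:str} we pass to $\SL(V)$ and identify the groups with $|P|>p$. The case $|P|=p$ occupies \S\ref{sec:p}, which uses only the first reduction and Lemma \ref{cliff} from \S\ref{sec:str}. Groups of Lie type are treated in \S\ref{sec:lie}. In \S\ref{sec:end} we deal with $\PSL_2(9)$ and complete the proof.

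\medskip
{\bf Notation.} We write $\cM$ for the span in $\End(V)$ of the semisimple elements of $G$. It is a submodule for the conjugation action of $G$. The restriction of $V$ to a subgroup $X$ is $V_X$, and $|G|_p$ is the order of a Sylow $p$-subgroup. The $(i,j)$ entry of a matrix $g$ is $g_{ij}$. Finally, $R:=k[\eps]/(\eps^2)$.

\section{Linear groups of degree $p$}\label{sec:str}

Adequacy is insensitive to extension of scalars, so we take $k$ algebraically closed. Let $\dim V=p$. Since $p$th roots in $k$ are unique, $g\mapsto(\det g)^{-1/p}g$ is a homomorphism $\GL(V)\to\SL(V)$ whose kernel consists of the scalars. The image $G_1$ of $G$ is isomorphic to the image of $G$ in $\PGL(V)$. The kernel of $G\to G_1$ is a $p'$-group acting trivially on $\End(V)$, and each element of $G$ is a scalar multiple of its image. Hence $G$ is adequate if and only if $G_1$ is, and abelian subgroups of $G_1$ have abelian inverse images in $G$.

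Accordingly, until the final proof in \S\ref{sec:end} we assume:
\begin{center}
{\it $k=\bar k$, $\dim V=p$, and $G$ is a finite irreducible subgroup of $\SL(V)$.}
\end{center}
Then $G$ contains no nontrivial scalars. Also $p$ divides $|G|$, because the irreducible representations of a $p'$-group have degree prime to $p$.

\begin{lem}\label{cliff}
If $1\neq A\lhd G$ and $V_A$ is reducible, then $A$ is abelian and $|G|_p=p$.
\end{lem}

\begin{proof}
As $p$ is prime, Clifford's theorem shows that $A$ is diagonalizable. Since $A$ is not scalar, it has $p$ distinct eigenlines. These are permuted by $G$, so $G$ embeds in $k^\times\wr\SSS_p$, and $k^\times$ has no element of order $p$.
\end{proof}

\begin{lem}\label{cross}
Let $p\geq5$, and let $S$ be a non-abelian finite simple subgroup of $\SL(V)$ such that $p^2$ divides $|\Aut(S)|$. Then $S$ is of Lie type in characteristic $p$.
\end{lem}

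\begin{proof}
Suppose not. If $S=\AAA_n$, then $n\geq 2p\geq10$, and the nontrivial representations of $S$ have degree at least $n-2>p$ \cite[Proposition 5.3.7]{KL}. Let $S$ be sporadic or the Tits group. The group orders \cite{Atlas} give $p\leq13$. Among these groups with order divisible by the square of a prime $p \geq 5$, only $J_2$ and $Suz$ have nontrivial projective representations of degree at most $13$ in characteristic $p$ \cite{Jan, JLPW}. For both of them $p=5$, while the degree is at least $6$.

So $S$ is $\cG^F$ modulo its center, where $\cG$ is a simple simply connected algebraic group of rank $\ell$ in characteristic other than $p$. Let $q$ be the usual parameter, normalized so that the Suzuki and Ree groups are defined over $\bbF_{q^2}$. Thus $q=2$ or $q\geq\sqrt8$. We use a weak form of the Landazuri--Seitz bounds (\cite{LS}, \cite[Table 5.3.A]{KL}): unless $S$ is $\PSL_2(9)$, $\PSL_3(4)$ or $\PSU_4(3)$, its nontrivial projective representations in cross characteristic have degree at least $(q^\ell-1)/2$. The three exceptions do not satisfy $p^2\mid|\Aut(S)|$. Hence
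\begin{equation}\label{upper}
q^\ell\leq 2p+1<2^{p-1}.
\end{equation}
It follows that $p>\ell+1$ and that $S$ has no field automorphism of order $p$. So $p$ divides neither $|\Out(S)|$ nor the order of the Weyl group. A Sylow $p$-subgroup of $\cG^F$ normalizes an $F$-stable maximal torus \cite[II.5.19]{SS}, and therefore lies in it. Such a torus has at most $(q+1)^\ell$ points fixed by $F$. Thus $25\leq p^2\leq(q+1)^\ell$, and with \eqref{upper} we get
$$\left(\frac{q^2}{q+1}\right)^{\ell}\leq\left(2+\frac1p\right)^2<5 .$$
This fails if $\ell=1$ (where $q\geq24$), if $\ell=2$ (where $q\geq4$), and if $\ell\geq3$ and $q\geq\sqrt8$. So $q=2$ and $3\leq\ell\leq5$. Now $(2^\ell-1)/2\leq p\leq3^{\ell/2}$ forces $(\ell,p)=(3,5)$. But $25$ does not divide the order of $\PSL_4(2)$, $\PSU_4(2)$ or $\Sp_6(2)$.
\end{proof}

\begin{prop}\label{list}
Suppose that $p^2$ divides $|G|$. Then $G$ has a simple normal subgroup $S$ which, for some basis of $V$ and some power $q$ of $p$, is one of:
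\begin{enumerate}[\rm(a)]
\item $\PSL_2(q)$ with $q\geq p^2$, acting on $\Sym^{p-1}(k^2)$;
\item $\SL_p(q)$ or $\SU_p(q)$ with $p\geq3$, or $\Omega_p(q)$ with $p\geq5$, acting on the natural module;
\item $\gtwo(q)$ with $p=7$, acting on its $7$-dimensional module.
\end{enumerate}
\end{prop}

\begin{proof}
A minimal normal subgroup $S$ of $G$ is irreducible by Lemma \ref{cliff}. So it is a direct product of non-abelian simple groups, and $V_S$ is a corresponding tensor product. As $\dim V$ is prime, $S$ is simple. By Schur's lemma $\bfC_G(S)=1$, whence $p^2$ divides $|\Aut(S)|$. In particular $S\not\cong\PSL_2(p)$.

For $p=2$, the non-abelian finite simple subgroups of $\SL_2(k)$ are the groups $\SL_2(q)$, $q\geq4$ \cite{Di}. For $p=3$, the irreducible ones in $\SL_3(k)$ are those in (a) and (b), together with $\AAA_5$ and $\PSL_2(7)$ \cite{Mi, Bl}. The last two have $|\Aut(S)|_3=3$.

Now let $p\geq5$. By Lemma \ref{cross}, $S$ comes from a simple simply connected algebraic group $\cG$ in characteristic $p$. By Steinberg's theorems and the primality of $\dim V$, we may assume, after applying an automorphism of $S$, that $V=L(\la)$ with $\la\neq0$ restricted. We recall why $L(\la)$ is a Weyl module (cf.\ \cite{J1}, \cite{Se}). By Curtis' theorem it is irreducible over the Lie algebra of $\cG$. Since $p\geq5$, the simple root vectors generate the nilradical of a Borel subalgebra. So $V$ has a weight of every height from the lowest to the highest, and
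$$p\geq 1+\sum_{\beta>0}\langle\la,\beta^\vee\rangle .$$
Let $h$ be the Coxeter number, $\rho$ the half-sum of the positive roots, and $\beta_0^\vee$ the highest coroot. A simple coroot not orthogonal to $\la$ is joined to $\beta_0^\vee$ by an increasing chain of $h-1$ coroots, each of which pairs positively with $\la$. Hence
$$p\geq h-1+\langle\la,\beta_0^\vee\rangle=\langle\la+\rho,\beta_0^\vee\rangle.$$
Thus $\la$ is in the closure of the lowest alcove, and $L(\la)$ is the Weyl module \cite[II.5.6]{J2}. So the complex representation of highest weight $\la$ also has dimension $p$. Gabber's theorem \cite[Theorem 1.6]{Ka} states that an irreducible semisimple subalgebra of $\mathfrak{sl}_p(\mathbb C)$ is $\mathfrak{sl}_2$ acting on $\Sym^{p-1}$, or $\mathfrak{so}_p$, or $\mathfrak{sl}_p$, or $\mathfrak g_2$ with $p=7$. This gives (a)--(c).
\end{proof}

\section{Sylow subgroups of order $p$}\label{sec:p}

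In this section a Sylow $p$-subgroup $P$ of $G$ has order $p$. Put $e:=[\bfN_G(P):P]$ and $n:=[G:\bfN_G(P)]$, so that $|G|=pen$ and $n\equiv1\pmod p$.

\begin{lem}\label{proj}
The module $V$ is projective, $V_P\cong kP$, and $\bfC_G(P)=P$. In particular, $e$ divides $p-1$, and every element of $G$ that is not semisimple has order $p$.
\end{lem}

\begin{proof}
Let $H:=\bfN_G(P)$ and suppose that $V$ is not projective. By the Green correspondence, $V_H$ is the sum of a non-projective indecomposable module and a projective module. The latter is zero since $\dim V=p$. An indecomposable $kH$-module is uniserial of length $l\leq p$, it is projective if $l=p$, and its composition factors are simple $k[H/P]$-modules of one dimension $d$ \cite[\S\S5, 6]{Alp}. Here $ld=p$ and $p\nmid d$. So $l=p$, a contradiction.

Hence $V_P\cong kP$, and the centralizer of $P$ in $\End(V)$ is the local algebra $kP$. Each of its units is a scalar times a unipotent element, and the scalar is $1$ if the determinant is $1$. So $\bfC_G(P)$ is a $p$-group, and the remaining claims follow.
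\end{proof}

\begin{prop}\label{span-p}
If $e>1$, then $(G,V)$ is weakly adequate.
\end{prop}

\begin{proof}
We use two identities, valid for all $A\in\End(V)$. Being simple and projective, $V$ lifts to an irreducible representation in characteristic $0$. Reducing Schur's orthogonality relations modulo $p$ gives
\begin{equation}\label{fourier}
\sum_{g\in G}\tr(Ag^{-1})\,g=\frac{|G|}{p}A=eA .
\end{equation}
Next, for every Sylow $p$-subgroup $Q$ we have
\begin{equation}\label{regular}
\sum_{x\in Q}\tr(Ax^{-1})\,x=\sum_{x\in Q}xAx^{-1}.
\end{equation}
To see this, identify $V_Q$ with $kQ$, and let $A$ be the matrix unit sending $b\in Q$ to $a\in Q$. As $Q$ is abelian, both sides are multiplication by $ab^{-1}$.

Let $\cM^\perp$ be the orthogonal complement of $\cM$ for the trace form, and let $A\in\cM^\perp$. The semisimple elements, including $1$, contribute nothing to \eqref{fourier}. By Lemma \ref{proj}, each of the other elements lies in exactly one Sylow $p$-subgroup. So
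$$eA=\sum_Q\sum_{x\in Q}\tr(Ax^{-1})\,x=\sum_Q\sum_{x\in Q}xAx^{-1}.$$
In other words, the central element $z:=\sum_Q\sum_{x\in Q}x$ of $\bbZ G$ acts on the $G$-module $\cM^\perp$ as the scalar $e$.

On any simple $kG$-module, $z$ acts as the reduction modulo $p$ of
$$\frac{\chi(z)}{\chi(1)}=\frac{np\,[\chi_P,1_P]}{\chi(1)},$$
where $\chi$ is an irreducible complex character in the same block. If $p\nmid\chi(1)$, this reduction is $0$. If $p\mid\chi(1)$, then $\chi$ has defect zero and vanishes on $P\setminus\{1\}$, so the displayed number is $n\equiv1$. Since $1<e<p$, the module $\cM^\perp$ has no simple submodule. Thus $\cM=\End(V)$.
\end{proof}

\begin{prop}\label{order-p}
If $e=1$, then $G$ has an abelian normal subgroup of index $p$. If $e>1$, then $(G,V)$ is adequate.
\end{prop}

\begin{proof}
If $e=1$, then $G$ has a normal $p$-complement by Burnside's theorem. This $p'$-group is reducible on $V$, hence abelian by Lemma \ref{cliff}.

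Let $e>1$. The spaces $H^1(P,k)$ and $H^2(P,k)$ are spanned by a homomorphism $P\to\bbF_p$ and by its Bockstein, respectively. The nontrivial group $\bfN_G(P)/P$ acts faithfully on each of these lines. Since $H^i(G,k)$ embeds in the invariants, $H^1(G,k)=H^2(G,k)=0$. As $\End(V)$ is projective, $H^1(G,\End(V)/k)\cong H^2(G,k)=0$. Now apply Proposition \ref{span-p}.
\end{proof}

\section{Groups of Lie type in characteristic $p$}\label{sec:lie}

Now let $G$, $S$ and $q$ be as in Proposition \ref{list}. Set $q':=q^2$ if $S$ is unitary, and $q':=q$ otherwise. We use the standard basis $v_1,\ldots,v_p$ of weight vectors, in order of decreasing height, so that $S<\SL_p(q')$ and the unitary and orthogonal forms are antidiagonal. Let $U$ and $U^-$ be the groups of upper and lower unitriangular matrices in $S$. Let $T$ and $N$ be the groups of diagonal and of monomial matrices in $G$. For $t\in T$ write
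$$t=\diag(\la_1(t),\ldots,\la_p(t)),\qquad \al_m:=\la_m/\la_{m+1}.$$

The following facts are standard consequences of the Bruhat decomposition and the commutator relations \cite{Car}. The group $U$ is a Sylow $p$-subgroup of $S$, with $\bfN_S(U)=U(T\cap S)$, and $S=U^-(N\cap S)U$. Some element of $U$ has a single Jordan block. The homomorphism $U\to\bbF_{q'}^{\,p-1}$, $u\mapsto(u_{m,m+1})_m$, has kernel $[U,U]$.

We also need the following description of $T\cap S$.
\begin{enumerate}[(T1)]
\item If $S=\PSL_2(q)$, then $T\cap S$ is cyclic of order $(q-1)/\gcd(2,q-1)$. On it the $\al_m$ all coincide and are faithful.
\item If $S=\SU_3(q)$, then $T\cap S=\{\diag(x,x^{q-1},x^{-q})\mid x\in\bbF_{q^2}^\times\}$. On it $\al_2=\al_1^q$, and $\al_1$ is faithful because $\gcd(q-2,q^2-1)=1$.
\item If $S=\SL_3(q)$, then $(\al_1,\al_2)$ maps $T\cap S$ onto $(\bbF_q^\times)^2$, since $3\nmid q-1$.
\item In all other cases $p\geq5$. For a generator $\zeta$ of $\bbF_q^\times$, the group $S$ contains
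$$t_0:=\diag(\zeta,\zeta,1,\ldots,1,\zeta^{-1},\zeta^{-1}).$$
(In $\Omega_p(q)$ and $\gtwo(q)$, this is the value at $\zeta$ of the coroot of the highest root.)
\end{enumerate}
In each case $\la_1,\ldots,\la_p$ are distinct on $T\cap S$. In case (T4), the conjugates of $t_0$ under $N\cap S$ already separate them.

\subsection{Weak adequacy}

\begin{lem}\label{bruhat}
We have $G=ST=U^-NU$. Consequently, $U$ is a Sylow $p$-subgroup of $G$, and $H^1(G,k)=0$.
\end{lem}

\begin{proof}
By the Frattini argument and the conjugacy of the complements to $U$ in $\bfN_S(U)$, we have $G=SD$, where $D$ is the joint normalizer in $G$ of $U$ and $T\cap S$. The elements of $D$ are monomial, as the $\la_i$ are distinct. They are upper triangular, as $U$ stabilizes only one complete flag. So $D\leq T$. The rest follows because $T$ is a $p'$-group normalizing $U$, and $S$ is perfect.
\end{proof}

\begin{prop}\label{span-lie}
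The pair $(G,V)$ is weakly adequate.
\end{prop}

\begin{proof}
Since the $\la_i$ are distinct, $T$ spans the diagonal matrices. So $\cM$ contains the matrix unit $E_{11}$, and hence $uE_{11}u^{-1}=E_{11}u^{-1}$ for all $u\in U$. The first rows of the powers of a single Jordan block in $U$ span all row vectors. Thus $\cM\supseteq v_1\otimes V^*$. Conjugating, we get $\cM\supseteq gv_1\otimes V^*$ for all $g\in G$, and the vectors $gv_1$ span $V$.
\end{proof}

\subsection{Cohomology}

Every homomorphism $U\to k$ factors through $U/[U,U]$, and extends to an additive map $\bbF_{q'}^{\,p-1}\to k$. It is therefore a linear combination of the maps $u\mapsto u_{m,m+1}^r$, where $r$ runs over the powers of $p$ with $1\leq r<q'$. So if $f:U\to k$ is a nonzero homomorphism and $\mu$ is a character of $T$, then
\begin{equation}\label{eigen}
f(tut^{-1})=\mu(t)f(u)\text{ for all }t,u\quad\Longrightarrow\quad\mu=\al_m^r\text{ for some such }m,r.
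\end{equation}

Let $c:G\to\End(V)/k$ be a cocycle. Since $T$ is a $p'$-group, we may change $c$ by a coboundary so that it vanishes on $T$. Then
$$\hat G:=\{(1+\eps A)g\mid g\in G,\ A+k=c(g)\}\leq\GL_p(R)$$
is a central extension of $G$ by the scalar group $C:=1+\eps k\cong(k,+)$, and it contains $T$. We write $\hat g$ for any lift of $g\in G$ to $\hat G$. Each $t\in T$ is its own unique lift of order prime to $p$. Hence the lifts of elements of $N$ normalize $T$, and so they are monomial.

\begin{lem}\label{line}
Assume that $G\not\cong\PSL_2(9)$. Then $\hat u_{i1}=0$ and $\hat w_{1i}=0$ for all $u\in U$, $w\in U^-$ and $i\geq2$.
\end{lem}

\begin{proof}
The assertion for $U^-$ is the one for $U$ applied to $V^*$, with the dual basis and the opposite Borel subgroup. So we consider $U$ only. For $i\geq2$ write $\hat u_{i1}=\eps f_i(u)$; this does not depend on the lift. Suppose the lemma is false, and take $i$ maximal with $f_i\neq0$.

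For $u,y\in U$, consider $(\hat u\hat y)_{i1}=\sum_j\hat u_{ij}\hat y_{j1}$. The terms with $j>i$ vanish by the choice of $i$. Those with $1<j<i$ vanish because both factors lie in $\eps k$. The two remaining terms give $f_i(uy)=f_i(u)+f_i(y)$. Also $f_i(tut^{-1})=(\la_i/\la_1)(t)f_i(u)$ for $t\in T$. By \eqref{eigen},
\begin{equation}\label{key}
(\la_1/\la_i)\,\al_m^r=1\quad\text{on }T
\end{equation}
for some $m$ and some power $r<q'$ of $p$.

\smallskip
(a) Let $S=\PSL_2(q)$. The entries $u_{m,m+1}$ are fixed nonzero multiples of one parameter in $\bbF_q$, and $T$ normalizes $U$. So the $\al_m$ coincide on all of $T$. Their common value is faithful, since $G$ contains no nontrivial scalars. By \eqref{key}, $|T|$ divides $i-1+r$, whence
$$\frac{q-1}{\gcd(2,q-1)}\cdot[G:S]=|T|\leq p-1+\frac qp .$$
As $q\geq p^2$, this leaves only $q=4$, and the excluded case $q=9$, $G=S$.

Let $q=4$, so $p=i=2$. For $1\neq u\in U$ we have
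$\hat u=\left(\begin{smallmatrix}a&b\\ \eps f_2(u)&d\end{smallmatrix}\right)$
with $a,d\in1+\eps k$ and $b\in R^\times$. Since $\hat u^2$ is scalar, $b(a+d)=0$. So $a=d$ and $\det\hat u=1+\eps bf_2(u)$. The determinant is trivial on $C$, so it induces a homomorphism $G\to1+\eps k$. This is trivial as $H^1(G,k)=0$. Hence $f_2=0$, a contradiction.

\smallskip
(b) Let $S=\SU_3(q)$. By (T2) and \eqref{key}, $q^2-1$ divides $1+r'$ or $1+q+r'$ for some power $r'<q^2$ of $3$. This is impossible, since $1+q+q^2/3<q^2-1$.

\smallskip
(c) In the remaining cases we first show that $i=2$. If $S=\SL_3(q)$ and $i=3$, then \eqref{key} reads $\al_1\al_2\al_m^r=1$, contrary to (T3). In case (T4), if $i\geq3$, then $(\la_1/\la_i)(t_0)\in\{\zeta,\zeta^2\}$ and $\al_m(t_0)\in\{1,\zeta\}$. So the left side of \eqref{key} takes at $t_0$ a value $\zeta^b$ with $1\leq b\leq2+q/p<q-1$, which is again a contradiction.

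Thus $i=2$. By (T3) or (T4), there is $t\in T$ with $\al_1(t)=1\neq\al_2(t)$. Let $X\leq U$ be the simple root subgroup of $S$ belonging to $\al_2$, and let $s\in N\cap S$ represent the corresponding simple reflection. Then $U=X(U\cap s^{-1}Us)$. Moreover, $s$ fixes the line $kv_1$ and moves $kv_2$ to $kv_j$ for some $j>2$. (Here $j=4$ for $\SU_5(q)$ and $\Omega_5(q)$, and $j=3$ otherwise.)

The homomorphism $f_2$ is $t$-invariant, whereas $t$ acts on $X/[X,X]$ as the scalar $\al_2(t)\neq1$. So $f_2$ vanishes on $X$, and hence $f_2(u)\neq0$ for some $u\in U\cap s^{-1}Us$. Since $\hat s$ is monomial, the $(j,1)$ entry of $\hat s\hat u\hat s^{-1}$ is a unit times $\hat u_{21}$. Therefore $f_j(sus^{-1})\neq0$, contradicting the maximality of $i$.
\end{proof}

\begin{prop}\label{h1}
If $G\not\cong\PSL_2(9)$, then $H^1(G,\End(V)/k)=0$.
\end{prop}

\begin{proof}
Keep $c$ and $\hat G$ as above. By Lemma \ref{line}, $\hat u\mapsto\hat u_{11}$ is a homomorphism from the inverse image of $U$ to $C$, and it is the identity on $C$. So $\hat G$ splits over $U$. As $U$ is a Sylow $p$-subgroup, restriction $H^2(G,k)\to H^2(U,k)$ is injective, and there is a splitting $\sigma:G\to\hat G$. Necessarily $\sigma(t)=t$ for $t\in T$.

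We claim that $\sigma(g)_{11}\in k$ for all $g\in G$. The homomorphism $u\mapsto\sigma(u)_{11}$ from $U$ to $C\cong k$ is $T$-invariant, so it is trivial by \eqref{eigen}. The same holds for $U^-$. Write $g=wxu$ with $w\in U^-$, $x\in N$ and $u\in U$. By Lemma \ref{line}, the first row of $\sigma(w)$ and the first column of $\sigma(u)$ are those of the identity matrix. So $\sigma(g)_{11}=\sigma(x)_{11}$. Since $\sigma(x)$ is monomial, this entry is $0$ unless $x$ fixes $kv_1$. In that case $x$ lies in $k^\times\times(k^\times\wr\SSS_{p-1})$, so it has order prime to $p$. Then $\sigma(x)_{11}$ is a root of unity of order prime to $p$ in $R$, and hence lies in $k$. This proves the claim.

Let $\cA$ be the $k$-span of $\sigma(G)$. Reduction modulo $\eps$ maps $\cA$ onto $\End(V)$, so its kernel is $\eps I$ for a two-sided ideal $I$ of $\End(V)$. By the claim $E_{11}\notin I$, so $I=0$ and $\cA\cong\End(V)$. Hence the $G$-module $R^p$, a self-extension of $V$, is semisimple. Writing $\sigma(g)=(1+\eps A_g)g$, this means that $g\mapsto A_g$ is a coboundary. So is its image $c$.
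\end{proof}

\section{The group \texorpdfstring{$\PSL_2(9)$}{PSL(2,9)} and the proof of the theorem}\label{sec:end}

\begin{lem}\label{val}
If $p=3$ and $G\cong\PSL_2(9)$, then $H^1(G,\End(V)/k)\neq0$.
\end{lem}

\begin{proof}
By Proposition \ref{list}, $G$ is unique up to conjugacy, so one example suffices. The Valentiner group $\Gamma=3\cdot\AAA_6<\SL_3(\mathbb C)$ is perfect, its center is generated by a scalar $\omega$ of order $3$, and it can be written over $\bbQ(\xi)$ for a primitive $15$th root of unity $\xi$ \cite{Atlas, W}. Let $\cO$ be the localization of $\bbZ[\xi]$ at the prime $(\omega-1)$. Then $\cO/3\cO\cong\bbF_{81}[\eps]/(\eps^2)$ with $\eps=\omega-1$. Reducing a $\Gamma$-stable $\cO$-lattice, we obtain $\sigma:\Gamma\to\GL_3(R)$ with $\sigma(\omega)=1+\eps$.

Let $\bar\gamma$ be the reduction of $\sigma(\gamma)$ modulo $\eps$. The kernel of $\gamma\mapsto\bar\gamma$ is a $3$-group containing $\omega$, so the image is $\AAA_6\cong\PSL_2(9)$. It is irreducible, since $\AAA_6$ is not a $3$-group and does not embed in $\SL_2(k)$, which has only one involution. We may thus take this image to be $G$.

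Write $\sigma(\gamma)=(1+\eps A_\gamma)\bar\gamma$. Then $\bar\gamma\mapsto A_\gamma+k$ is a cocycle $G\to\End(V)/k$. If it were a coboundary, we could conjugate $\sigma$ so that every $A_\gamma$ is scalar. Then $\gamma\mapsto A_\gamma$ would be a homomorphism $\Gamma\to k$ with $A_\omega=1$, although $\Gamma$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To show that one of (i)--(iii) holds, we may assume, as explained in \S\ref{sec:str}, that $k=\bar k$ and $G<\SL(V)$. If $|G|_p=p$, then Proposition \ref{order-p} gives (i) or (ii). Otherwise $G$ is as in Proposition \ref{list}. Then Lemma \ref{bruhat} and Propositions \ref{span-lie} and \ref{h1} give (i), unless $G\cong\PSL_2(9)$. In that case $p=3$ and (iii) holds.

Finally, (ii) implies that $G$ is solvable and $H^1(G,k)\neq0$, so it excludes both (i) and (iii). By Lemma \ref{val} and the same reduction, (iii) excludes (i).
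\end{proof}

\begin{thebibliography}{GHTT}

\bibitem[Alp]{Alp} J. L. Alperin, {\it Local Representation Theory}, Cambridge University Press, 1986.

\bibitem[AJL]{AJL} H. H. Andersen, J. J{\o}rgensen and P. Landrock, The projective indecomposable modules of $\SL(2,p^n)$, {\it Proc. London Math. Soc.} {\bf 46} (1983), 38--52.

\bibitem[Bl]{Bl} D. M. Bloom, The subgroups of $\PSL(3,q)$ for odd $q$, {\it Trans. Amer. Math. Soc.} {\bf 127} (1967), 150--178.

\bibitem[Ca]{Ca} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet, {\it Contemp. Math.} {\bf 165} (1994), 213--237.

\bibitem[Car]{Car} R. W. Carter, {\it Simple Groups of Lie Type}, Wiley, 1972.

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, Cohomology of finite groups of Lie type, I, {\it Publ. Math. IH\'ES} {\bf 45} (1975), 169--191.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, {\it Atlas of Finite Groups}, Clarendon Press, 1985.

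\bibitem[Di]{Di} L. E. Dickson, {\it Linear Groups, with an Exposition of the Galois Field Theory}, Teubner, 1901.

\bibitem[G]{Gapp} R. Guralnick, Appendix A: Adequacy of representations of finite groups of Lie type, arXiv:1208.4128.

\bibitem[GHTT]{GHTT} R. Guralnick, F. Herzig, R. Taylor and J. Thorne, Adequate subgroups, appendix to \cite{T}.

\bibitem[GHT1]{GHT1} R. Guralnick, F. Herzig and P. H. Tiep, Adequate groups of low degree, {\it Algebra Number Theory} {\bf 9} (2015), 77--147.

\bibitem[GHT2]{GHT2} R. Guralnick, F. Herzig and P. H. Tiep, Adequate subgroups and indecomposable modules, {\it J. Eur. Math. Soc.} {\bf 19} (2017), 1231--1291; arXiv:1405.0043.

\bibitem[Jan]{Jan} C. Jansen, The minimal degrees of faithful representations of the sporadic simple groups and their covering groups, {\it LMS J. Comput. Math.} {\bf 8} (2005), 122--144.

\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, {\it An Atlas of Brauer Characters}, Clarendon Press, 1995.

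\bibitem[J1]{J1} J. C. Jantzen, Low-dimensional representations of reductive groups are semisimple, in {\it Algebraic Groups and Lie Groups}, Cambridge University Press, 1997, 255--266.

\bibitem[J2]{J2} J. C. Jantzen, {\it Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} N. M. Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Studies {\bf 124}, Princeton University Press, 1990.

\bibitem[KL]{KL} P. Kleidman and M. Liebeck, {\it The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

\bibitem[Mc]{Mc} G. J. McNinch, Dimensional criteria for semisimplicity of representations, {\it Proc. London Math. Soc.} {\bf 76} (1998), 95--149.

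\bibitem[Mi]{Mi} H. H. Mitchell, Determination of the ordinary and modular ternary linear groups, {\it Trans. Amer. Math. Soc.} {\bf 12} (1911), 207--242.

\bibitem[Se]{Se} J.-P. Serre, Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes, {\it Invent. Math.} {\bf 116} (1994), 513--530.

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in {\it Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. {\bf 131}, Springer, 1970, 167--266.

\bibitem[T1]{T} J. Thorne, On the automorphy of $l$-adic Galois representations with small residual image, {\it J. Inst. Math. Jussieu} {\bf 11} (2012), 855--920.

\bibitem[T2]{T2} J. Thorne, A $2$-adic automorphy lifting theorem for unitary groups over CM fields, {\it Math. Z.} {\bf 285} (2017), 1--38.

\bibitem[Ts]{Ts} Y. Tsushima, On the block of defect zero, {\it Nagoya Math. J.} {\bf 44} (1971), 57--59.

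\bibitem[W]{W} R. A. Wilson et al., {\it ATLAS of Finite Group Representations}, version 3, \url{https://brauer.maths.qmul.ac.uk/Atlas/v3/}.

\end{thebibliography}

\end{document}
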